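\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\tU}{\widetilde{\mathcal U}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sP}{\mathsf P}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Operator backflow in charge-conserving random circuits}
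\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common way of simulating quantum transport classically is to evolve an
observable while discarding its components supported on more than $\ell$ sites.
Von Keyserlingk, Pollmann and Rakovszky conjectured that the resulting error,
called operator backflow, is exponentially small in $\ell$ even in the presence
of a diffusing conserved charge. We prove this for the noiseless $U(1)$-symmetric
random circuits of Khemani, Vishwanath and Huse, whose sites carry a charged qubit
and a neutral qudit of any dimension $q\ge2$. The bound is uniform in the size,
geometry and depth of the circuit. The proof also gives a quasi-polynomial
algorithm for local expectation values, with an error bound valid for every input
state. For brickwork circuits of bare qubits, $q=1$, we prove a stretched
exponential bound, which still yields a quasi-polynomial algorithm for
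correlation functions. In this case we also show that coherences of space-time
volume larger than $v$ contribute $\exp(-v^{1/3+o(1)})$ to the charge
correlation function, in the worst case over its arguments.
\end{abstract}

\tableofcontents

\section{Introduction}

Under chaotic unitary dynamics a local observable spreads over more and more
sites, and it soon becomes impossible to store it. Transport coefficients,
however, only depend on the small part of it which is local at the final time.
Numerical methods such as dissipation-assisted operator evolution
(DAOE)~\cite{DAOE} and Pauli propagation~\cite{PP} exploit this by repeatedly
damping or deleting the operator strings whose \emph{weight}, i.e.\ number of
non-identity factors, exceeds a cutoff $\ell$. They make an error because a
deleted string might later have shrunk and become local again. This return is
known as \emph{operator backflow}.

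Von Keyserlingk, Pollmann and Rakovszky~\cite{KPR} conjectured that, in closed
ergodic systems with a diffusing charge, backflow is exponentially small in
$\ell$. Transport could then be computed to precision $\varepsilon$ with memory
$\exp(O(\log^2\varepsilon^{-1}))$, instead of the
$\exp(\mathrm{poly}(\varepsilon^{-1}))$ required by direct methods. Their evidence
consists of a heuristic argument, of numerics on spin chains and on
$U(1)$-symmetric random circuits, and of a semi-analytical treatment of a subclass
of the contributions in such circuits.

The rigorous bounds which hold at large depth concern other situations. With
depolarising noise, strings of high weight are damped by the dynamics itself, and
truncation is known to work~\cite{AGLLV,SYGY}. Without noise, the closest result
is that of Angrisani et al.~\cite{ASR}. They bound the mean square error by
$(2/3)^{\ell+1}$ for circuits whose layers have a law invariant under single-qubit
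Clifford rotations. This assumption excludes a conserved charge, and it is
essential to their argument: it makes different sequences of strings
uncorrelated, and it spreads each string of high weight over exponentially many
others. Both properties fail when a charge is conserved. A product of many slowly
varying charge densities has high weight, is almost stationary, and is a sum of
strings which interfere constructively.

For charge-conserving circuits, Suchsland et al.~\cite{SWKSK} recently proposed to
expand correlation functions in the space-time volume $v$ occupied by
off-diagonal operators. For qubit chains they predict, from numerics and a
replica analysis, that the terms decay like $\exp(-c\sqrt v)$. An additional
difficulty in this model comes from \emph{voids}, rare regions without particles
on which the gates act trivially. These are known to slow down the growth of
R\'enyi entropies and the decay of coherences~\cite{RPK19,Huang,MJG}.

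In this paper we prove the exponential backflow bound for the random circuits
of~\cite{KVH}, in which each site carries a charged qubit and a neutral qudit of
dimension $q\ge2$. To our knowledge, this is the first proof of it for a noiseless
chaotic dynamics with a diffusing charge. For $q=1$ we do not reach the conjectured
rate. We prove instead a stretched exponential bound, and we determine the
exponent of the expansion of~\cite{SWKSK} uniformly in the depth, which turns out to
be $1/3$.

\subsection{The circuits and main results}

Let $\Lambda$ be a set of $N$ sites, each with Hilbert space
$\mathbb C^2\otimes\mathbb C^q$. The projection on charge $a\in\{0,1\}$ at a site is
$P_a=\kb a\otimes1$, and $Z=P_0-P_1$. On a pair of sites, the projection on total
charge $p\in\{0,1,2\}$ is $R_p=\sum_{a+b=p}P_a\otimes P_b$. A \emph{random gate}
is the direct sum of three independent Haar unitaries on the ranges of
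$R_0,R_1,R_2$.

Fix an arbitrary sequence $e_1,\dots,e_T$ of pairs of sites and let $U_j$ be
independent random gates on them, numbered in the order in which they act on
observables. The evolution of an operator $A$ is
\[
A_T=\cU_T\cdots\cU_1A,\qquad \cU_jX=U_j^*XU_j .
\]
Correlation functions are expressed through the infinite temperature scalar
product $\langle X,Y\rangle=\tr(X^*Y)/\tr1$, with norm $\|\cdot\|_2$. Let
$\cW_\ell$ be the span of the operators supported on at most $\ell$ sites.

\begin{definition}
An \emph{$\ell$-truncation} is a deterministic linear map $\cG$ on operators which
is the identity on $\cW_\ell$ and satisfies $\|\cG X\|_2\le\|X\|_2$. Given
$\ell$-truncations $\cG_1,\dots,\cG_T$, we set
$A_T^{\cG}=\cG_T\cU_T\cdots\cG_1\cU_1A$.
\end{definition}

Examples are the identity, the orthogonal projection on $\cW_\ell$, and the DAOE
map, which multiplies a string of weight $w$ by $e^{-\kappa(w-\ell)_+}$ for some
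$\kappa\ge0$. Thus every strength and every frequency of dissipation is allowed.
Our main result bounds the error made on the individual circuit.

\begin{theorem}\label{thm:main}
Let $q\ge2$ and let $A$ be supported on $r\le\ell$ sites. For every $\Lambda$,
every $e_1,\dots,e_T$, all $\ell$-truncations and every operator $B$,
\begin{equation}\label{e:main}
\E\,\big|\langle B,A_T-A_T^{\cG}\rangle\big|^2
\le(q^2+1)^r\Big(\frac4{q^2+1}\Big)^{\ell+1}\|A\|_2^2\,\|B\|_2^2 .
\end{equation}
\end{theorem}

Consider for instance a local circuit of depth $t$ on $\Z^d$. Only the $O(t^d)$
sites of the light cone matter, so projecting on $\cW_\ell$ computes local
correlation functions to root mean square precision $\varepsilon$ in time
$(1+t)^{O(\log\varepsilon^{-1})}$. The finite-time diffusivity of a brickwork
chain, as defined in~\cite{KPR}, corresponds to $A=Z_0$ and
$B=\frac1{2t}\sum_{|x|\le t}x^2Z_x$, for which $\|B\|_2^2\le t^3$. For $t$
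polynomial in $\varepsilon^{-1}$ we obtain in both cases the conjectured cost
$\exp(O(\log^2\varepsilon^{-1}))$, for time as well as memory.

The bound \eqref{e:main} says little about expectation values in a pure state,
for which $\|B\|_2$ is exponentially large in $N$. These are covered by a slightly
different truncation.

\begin{theorem}\label{thm:states}
Let $q\ge2$, $k\in\mathbb N$, and let $A$ be supported on $r$ sites. There is a
deterministic algorithm which, given $A$ and the gates, computes an operator
$\widetilde A\in\cW_{r+k}$ in $T(qN)^{O(r+k)}$ arithmetic operations, such that for
every density matrix $\rho$
\[
\E\,\big|\tr\rho(A_T-\widetilde A)\big|^2\le(2q)^r\,(4/5)^{k+1}\|A\|_2^2 .
\]
\end{theorem}

Hence $\tr\rho A_T$ can be estimated at any depth in time
$T N^{O(\log\varepsilon^{-1})}$, for fixed $q$ and $r$, whenever the few-site
marginals of $\rho$ are available, e.g.\ for product states.

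For $q=1$ we consider the brickwork circuit on $\Z$, whose odd layers act on the
bonds $\{2i,2i+1\}$ and whose even layers act on the others. In this case $\cU_j$
denotes the conjugation by the whole $j$-th layer, and we write $t$ for the number
of layers. Below, $c,C>0$ are constants which depend at most on $r$.

\begin{theorem}\label{thm:qubits}
Let $q=1$ and let $A$ be supported on $r\le\ell$ sites, with operator norm
$\|A\|_\infty\le1$. For all $t$, all $\ell$-truncations and every $B$,
\[
\E\,\big|\langle B,A_t-A_t^{\cG}\rangle\big|^2\le C\,t\,e^{-c\ell^{1/3}}\|B\|_2^2 .
\]
\end{theorem}

This gives precision $\varepsilon$ in time $\exp(O(\log^4(t/\varepsilon)))$.

To state the last result, let $\sC(x,t)=\langle Z_x,\cU_t\cdots\cU_1Z_0\rangle$.
Following~\cite{SWKSK}, we split the evolving operator into its diagonal and
off-diagonal part at every site and after every layer. The \emph{volume} of a
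term of the resulting expansion is its number of off-diagonal insertions, and
$\sC_{>v}(x,t)$ is the sum of the terms of volume larger than $v$.

\begin{theorem}\label{thm:volume}
Let $q=1$. For all $v\ge2$,
\[
e^{-Cv^{1/3}\log v}\le\sup_{x,t}\E\,|\sC_{>v}(x,t)|^2\le Ce^{-cv^{1/3}} .
\]
\end{theorem}

The expansion of~\cite{SWKSK} therefore converges at a stretched exponential rate
uniformly in the depth, but no bound of the form $Ce^{-c\sqrt v}$ can hold
uniformly. Our lower bound is proved at a depth of order $v^{2/3}$; we do not study
the limit $t\to\infty$ at fixed $v$ considered there. It is produced by operators
of weight $O(v^{1/3}\log v)$, so it does not contradict the conjecture
of~\cite{KPR}.

\subsection{Open problems}

The following questions are not answered by our arguments.
\begin{itemize}
\item Replace $\ell^{1/3}$ by $\ell$ in Theorem~\ref{thm:qubits}. By
Theorem~\ref{thm:volume}, it does not suffice to bound the weight by a space-time
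volume, as we do.
\item Determine the decay in time of the error in Theorem~\ref{thm:main}, for
which~\cite{KPR} predicts hydrodynamic exponents. This should also remove the
factor $t^3$ for the diffusivity.
\item Decide whether the cost can be made polynomial in $\varepsilon^{-1}$, as the
numerics of~\cite{SWKSK} indicate.
\end{itemize}
The conjecture for deterministic Hamiltonians also remains open.

\subsection{Idea of the proof}

We split gates into their mean and a fluctuation. The mean acts as a step of the
symmetric exclusion process and does not increase the weight, while a fluctuation
increases it by at most one. It is then enough to show that terms with many
fluctuations contribute little.

For $q\ge2$ we keep track of a set $F$ of sites regarded as scrambled, and we leave
the gates inside $F$ unsplit. Fluctuations then occur only at the boundary of $F$
or outside it. This is an exact version of the domain wall picture of second
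moments in random circuits~\cite{NVH,DHB}. With a conserved charge, the resulting
statistical model is gapless and has weights of both signs. We avoid computing
with it by bounding the second moment \emph{in the operator order}, using on $F$
the left multiplication by a function of the charges. Such a bound is propagated
without loss inside $F$, and retains enough information on the charges to gain a
fixed factor for each fluctuation at the boundary, already when $q=2$.
Fluctuations outside $F$ are proportional to a gradient, and are paid for by the
dissipation of the exclusion process. This is why the depth does not appear
in~\eqref{e:main}.

For $q=1$ there is no gain inside a void. We split all the gates, and prove an
energy estimate for the second moment with a weight which is exponential in the
number of fluctuations. Energy estimates weighted by the degree of a chaos
expansion are a known tool for non-reversible Markov generators, see
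\cite{LY} and \cite[Section~2.2]{CGT}. Here the required coercivity comes from the
boundedness of $A$. It forces the two copies of the system to disagree at many
sites of any trap-free window of length $L$, i.e.\ one without off-diagonal
factors, up to an error $e^{-cL}$. A nearby off-diagonal factor then causes
dissipation at rate $1/L$. So at most $L^2$ layers contain fluctuations, with at
most $L$ in each, which explains the exponent $1/3$. The matching lower bound comes
from a cloud of order $L$ particles which evolves coherently in a void for a time
$L^2$.

\subsection*{Organisation of the article}

Section~\ref{sec:moment} contains the estimates on second moments, first for
$q\ge2$ and then for $q=1$. The four theorems are deduced in
Section~\ref{sec:conv}. Two standard lemmas are proved in Appendix~\ref{app}.

\subsection*{Notations and operator spaces}

For $F\subset\Lambda$, $\cV_F$ is the space of operators on the sites of $F$ and
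$\cV=\cV_\Lambda$. For $z\in\{0,1\}^F$ let $P_z=\bigotimes_{x\in F}P_{z_x}$. We
denote by $\cC_F$ the span of the $P_z$, and identify $\psi=\sum_z\psi(z)P_z$ with
the function $z\mapsto\psi(z)$. The subspace of polynomials of degree at most $m$
in the $Z_x$ is $\cC^m_F$, with $\cC^m_F=\{0\}$ for $m<0$. The orthogonal
projection on $\cC_F\otimes\cV_{F^c}$ is $\Delta_F$. We write $\bar f$ for the
uniform average of a function $f$, and $z^e$ for $z$ with its entries at the two
sites of $e$ exchanged.

For linear maps on the Hilbert space $\cV$ we use the trace $\Tr$, the norms
$\|\cdot\|_\op$ and $\|\cdot\|_\HS$, and the order $\le$ of self-adjoint
operators. The map $Y\mapsto\langle X,Y\rangle X$ is written $\kb X$, and the
\emph{second moment} of a random operator $X$ is $\E\kb X$. If $B$ is independent of
$X$ and $\|B\|_2\le b$, then
\begin{equation}\label{e:test}
\E|\langle B,X\rangle|^2\le b^2\,\big\|\E\kb X\big\|_\op .
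\end{equation}

\section{The circuit and its second moment}\label{sec:moment}

\subsection{The average over a single gate}

Let $e$ be a pair of sites. For $p,p'\in\{0,1,2\}$, let
$\cV_{pp'}\subset\cV_e$ be the space of traceless operators with
$X=R_pXR_{p'}$, and let $\Pi_{pp'}$ be the orthogonal projection on it. With
$(d_0,d_1,d_2)=(q^2,2q^2,q^2)$, its dimension is
$d_{pp'}=d_pd_{p'}-\delta_{pp'}$. Spaces of dimension zero are omitted.

\begin{lemma}\label{l:gate}
Let $\cU$ be the conjugation by a random gate on $e$. Then $\cE_e=\E\,\cU$ is the
orthogonal projection on $\mathrm{span}\{R_0,R_1,R_2\}\otimes\cV_{e^c}$. In
particular $\cE_e=\cE_e\Delta_e$, and
$\cE_e\psi(z)=\frac12(\psi(z)+\psi(z^e))$ for functions of the charges. For every
linear map $M$ on $\cV$, the fluctuation $\tU=\cU-\cE_e$ satisfies
\begin{equation}\label{e:schur}
\E[\tU M\tU^*]=\sum_{p,p'}\frac{\Pi_{pp'}}{d_{pp'}}\otimes\Tr_{\cV_e}(\Pi_{pp'}M).
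\end{equation}
\end{lemma}

\begin{proof}
The space $\cV_e$ is the orthogonal sum of the span of the $R_p$, which is fixed by
the group $U(d_0)\times U(d_1)\times U(d_2)$, and of the $\cV_{pp'}$. The latter
are irreducible, non-trivial and pairwise inequivalent. Indeed, those with
$p\ne p'$ have distinct non-trivial central characters, and $\cV_{pp}$ is the
adjoint representation of the $p$-th factor. The claims follow from Schur's lemma.
\end{proof}

\subsection{An orthogonal expansion}

To every word $\gamma\in\{0,1\}^j$, $j\le T$, we associate a deterministic set
$F_\gamma$ and a random operator $A_\gamma$. For the empty word,
$A_\emptyset=A$ and $F_\emptyset$ is a set of $r$ sites which supports $A$. Let
$\gamma$ have length $|\gamma|=j-1$, and write $F=F_\gamma$, $e=e_j$. We set
$F_{\gamma1}=F\cup e$ and
\[
\begin{array}{llll}
F_{\gamma0}=F,&A_{\gamma0}=\cU_jA_\gamma,&A_{\gamma1}=0,&\text{if }e\subset F,\\[2pt]
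F_{\gamma0}=F\setminus e,&A_{\gamma0}=\cE_eA_\gamma,&A_{\gamma1}=\tU_jA_\gamma,&\text{otherwise.}
\end{array}
\]
In both cases $A_{\gamma0}+A_{\gamma1}=\cU_jA_\gamma$, so
$A_j=\sum_{|\gamma|=j}A_\gamma$. Let $n(\gamma)$ be the number of ones in $\gamma$.

\begin{lemma}\label{l:expansion}
\begin{enumerate}
\item[(i)] $A_\gamma\in\cV_F\otimes\cC^m_{F^c}$, where $F=F_\gamma$ and
$m=r+n(\gamma)-|F|$. In particular $A_\gamma\in\cW_{r+n(\gamma)}$.
\item[(ii)] Assume that neither of $\gamma,\gamma'$ is a prefix of the other, and
that $B,B'$ depend only on gates of index larger than $|\gamma|,|\gamma'|$
respectively. Then $\langle B,A_\gamma\rangle$ and
$\langle B',A_{\gamma'}\rangle$ are orthogonal in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction, the case $e\subset F$ being clear. Suppose that
$e\cap F=\{x\}$. The map $\cE_e$ projects the site $x$ on $\cC_x$ and then
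symmetrises, so $F$ loses one site and $m$ grows by one. With $\tU_j$, the set $F$
gains one site and the degree in the remaining variables is still at most $m$.
Suppose now that $e=\{x,y\}$ is disjoint from $F$. Then $\cE_e$ preserves the
space. The map $\tU_j$ annihilates $1$, $Z_x+Z_y$ and $Z_xZ_y$, and the coefficient
of $Z_x-Z_y$ has degree at most $m-1$. So $F$ gains two sites and $m$ drops by one.

For (ii), let $j$ be the first position at which the words differ. Either one of
the two variables vanishes, or one is linear in $\tU_j$ and the other does not
depend on $U_j$. It then suffices to integrate over $U_j$.
\end{proof}

\subsection{A priori estimates on the expansion: $q\ge2$}\label{sec:q2}

For $a\in\{0,1\}$, let $S_a$ be the map $X\mapsto\frac12P_aX$ on the operators of
one site. It is one half of an orthogonal projection. For $a\in\{0,1\}^F$ we set
$S_a=\bigotimes_{x\in F}S_{a_x}$.

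\begin{definition}
An \emph{$F$-majorant} is a finite sum $K=\sum_iS_{a_i}\otimes\kb{\psi_i}$, with
$a_i\in\{0,1\}^F$ and $\psi_i\in\cC_{F^c}$. Its \emph{profile} is the function on
$\{0,1\}^\Lambda$ given by
\[
f_K(z)=4^N\langle P_z,KP_z\rangle=\sum_i\mathbf 1_{z_F=a_i}\,|\psi_i(z_{F^c})|^2 .
\]
\end{definition}

The following proposition is the main step towards Theorems~\ref{thm:main}
and~\ref{thm:states}.

\begin{proposition}\label{p:major}
Let $q\ge2$, $s\in[2,q]$ and $\lambda=(q^2+1)(s-1)/s^2$. There are
$F_\gamma$-majorants $K_\gamma\ge\E\kb{A_\gamma}$ such that the functions
$g_\gamma=\lambda^{n(\gamma)}s^{|F_\gamma|}f_{K_\gamma}$ satisfy
\begin{equation}\label{e:super}
g_\emptyset=(2s)^r\|A\|_2^2,\qquad
g_{\gamma0}+g_{\gamma1}\le\cE_{e}\,g_\gamma\quad\text{pointwise, where }e=e_{|\gamma|+1}.
\end{equation}
\end{proposition}

\begin{proof}
The identity map of $\cV_{F_\emptyset}$ equals $2^r\sum_aS_a$, so we can start from
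$K_\emptyset=2^r\|A\|_2^2\sum_aS_a\otimes\kb1$.

The second moments of $A_{\gamma0}$ and $A_{\gamma1}$ are obtained from that of
$A_\gamma$ by linear, order preserving maps. It is thus enough to consider a single
term $K$ of an $F$-majorant, with profile $f$, and to bound its two images by
majorants $K_0,K_1$ whose profiles $f_0,f_1$ satisfy
\begin{equation}\label{e:step}
s^{|F_{\gamma0}|-|F|}f_0+\lambda s^{|F_{\gamma1}|-|F|}f_1\le\cE_ef .
\end{equation}
Let $e=\{x,y\}$. The factors of $K$ on $F\setminus e$ are not affected and we
leave them out. We will use that $2(s-1)\le q^2$, and that the projection on
$R_p\cV_e$ is the left multiplication by $R_p$, which gives
\begin{equation}\label{e:row}
\sum_{p'}\Pi_{pp'}\le4\sum_{a+b=p}S_a\otimes S_b .
\end{equation}

\medskip\noindent\textit{Case 1: $e\subset F$.}
Conjugating the left multiplication by $P$ with $\cU_j$ gives the left
multiplication by $\cU_jP$. After averaging, $S_a\otimes S_b$ therefore becomes
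$\frac12(S_a\otimes S_b+S_b\otimes S_a)$. The image of $K$ is a majorant with profile
$\cE_ef$, and $K_1=0$.

\medskip\noindent\textit{Case 2: $x\in F$, $y\notin F$.}
Here $K=S_a\otimes\kb\psi$, and we decompose $\psi=\sum_cP_c\otimes\psi_c$
according to the charge at $y$. Since $\Delta_xS_a\Delta_x=\kb{P_a}$, the first
image is
\[
K_0=\cE_eK\cE_e=\kb{\cE_e(P_a\otimes\psi)}.
\]
We have $f=|P_a\otimes\psi|^2$, and if $z_x\ne z_y$ then $P_a\otimes\psi$ vanishes
at $z$ or at $z^e$. Therefore
\begin{equation}\label{e:f0}
f_0=\cE_ef\ \text{ on }\{z_x=z_y\},\qquad f_0=\tfrac12\cE_ef\ \text{ on }\{z_x\ne z_y\}.
\end{equation}

For the second image, write $S_a=\frac12\sum_b\sum_E\kb E$, where $E$ runs over an
orthonormal basis of the $q^2$-dimensional space $P_a\cV_xP_b$. For $b=a$ we choose
a basis which contains $\sqrt2P_a$. The operator $E\otimes P_c$ belongs to
$R_p\cV_eR_{p'}$ with $(p,p')=(a+c,b+c)$. As $a$ is fixed, this pair determines
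$(b,c)$, and~\eqref{e:schur} gives
\[
\E[\tU_jK\tU_j^*]=\sum_{b,c}\omega_{bc}\,\Pi_{a+c,b+c}\otimes\kb{\psi_c},\qquad
\omega_{bc}=\frac{q^2/4-\delta_{ab}\|\cE_e(P_a\otimes P_c)\|_2^2}{d_{a+c,b+c}} .
\]
The squared norm in the numerator is $1/4$ if $c=a$ and $1/8$ otherwise. Hence
\[
\omega_{bc}=\frac1{8q^2}\ \ (b\ne a),\qquad
\omega_{aa}=\frac1{4(q^2+1)},\qquad
\omega_{a,1-a}=\frac1{8(2q^2+1)} .
\]
The largest coefficient is $1/(4(q^2+1))$ when $c=a$, and $1/(8q^2)$ when $c\ne a$.
By~\eqref{e:row}, the second image is bounded by
\[
K_1=\frac{S_a\otimes S_a}{q^2+1}\otimes\kb{\psi_a}
+\frac{S_0\otimes S_1+S_1\otimes S_0}{2q^2}\otimes\kb{\psi_{1-a}} ,
\]
whose profile is
\begin{equation}\label{e:f1}
f_1=\frac{\cE_ef}{q^2+1}\ \text{ on }\{z_x=z_y\},\qquad
f_1=\frac{\cE_ef}{q^2}\ \text{ on }\{z_x\ne z_y\}.
\end{equation}
Now~\eqref{e:step} follows from~\eqref{e:f0},~\eqref{e:f1} and
\[
\frac1s+\frac{\lambda s}{q^2+1}=1,\qquad
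\frac1{2s}+\frac{\lambda s}{q^2}=1-\frac1{2s}+\frac{s-1}{sq^2}\le1 .
\]

\medskip\noindent\textit{Case 3: $e\cap F=\emptyset$.}
Here $K=\kb\psi$. Let $\delta$ be the difference between the values of $\psi$ at
$(z_x,z_y)=(0,1)$ and at $(1,0)$, a function of the other charges. Then
\[
\psi=\cE_e\psi+\tfrac12(P_0\otimes P_1-P_1\otimes P_0)\otimes\delta .
\]
The first image is $K_0=\kb{\cE_e\psi}$, with profile
$f_0=\cE_ef-\frac14|\delta|^2\mathbf 1_{z_x\ne z_y}$. The factor in front of
$\delta$ lies in $\cV_{11}$ and has squared norm $1/8$. By~\eqref{e:schur}
and~\eqref{e:row}, the second image is
\[
\frac{\Pi_{11}}{8(4q^4-1)}\otimes\kb\delta\ \le\
K_1=\frac{S_0\otimes S_1+S_1\otimes S_0}{2(4q^4-1)}\otimes\kb\delta .
\]
Thus~\eqref{e:step} reduces to $2\lambda s^2\le4q^4-1$. This holds because
$2\lambda s^2\le q^2(q^2+1)$.
\end{proof}

The next lemma explains how the profile controls what can be observed.

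\begin{lemma}\label{l:observe}
Let $K$ be an $F$-majorant and let $X$ be a random operator with $\E\kb X\le K$.
Then, for every density matrix $\rho$,
\[
\big\|\E\kb X\big\|_\op\le\bar f_K,\qquad
\E|\tr\rho X|^2\le q^{|F|}\tr(\rho f_K).
\]
\end{lemma}

\begin{proof}
The norm of $S_a\otimes\kb\psi$ is $2^{-|F|}\|\psi\|_2^2$, which is the average of
its profile. This gives the first bound.

Let $\hat\rho=(2q)^N\rho$, so that
$\E|\tr\rho X|^2\le\langle\hat\rho,K\hat\rho\rangle$. Let $u,u'$ run over the
product basis of the sites in $F$. The operators
$(2q)^{|F|/2}|u\rangle\langle u'|$ with $P_au=u$ form an orthonormal basis of the
range of $S_a$, whence
\[
\big\langle\hat\rho,(S_a\otimes\kb\psi)\hat\rho\big\rangle
=q^{|F|}\sum_{u:\,P_au=u}\ \sum_{u'}\big|\tr\rho(|u\rangle\langle u'|\otimes\psi)\big|^2 .
\]
We apply the inequality $|\tr\rho X_1X_2|^2\le\tr(\rho X_1X_1^*)\tr(\rho X_2^*X_2)$
to $X_1=\kb u\otimes\psi$ and $X_2=|u\rangle\langle u'|\otimes1$. The double sum is
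then at most $\tr\rho(P_a\otimes|\psi|^2)$. Adding the terms of $K$ gives the second
bound.
\end{proof}

\subsection{A priori estimates on the expansion: $q=1$}\label{sec:q1}

We now consider the brickwork circuit of qubits and assume $\|A\|_\infty\le1$. Each
of our computations involves finitely many sites, so we replace $\Z$ by a ring of
even length, large enough that none of the intervals considered wraps around it.

Split every gate of the $j$-th layer as $\cE_e+\tU$, and let $\cU_j^{(k)}$ be the sum
of the products which contain exactly $k$ fluctuations. Starting from
$A_0^{(n)}=\delta_{n0}A$, define
\[
A_j^{(n)}=\sum_{k\le n}\cU_j^{(k)}A_{j-1}^{(n-k)} .
\]
This is the component of degree $n$ in the Hoeffding decomposition of $A_j$ with
respect to the gates. Terms with different sets of fluctuating gates are
orthogonal. By Lemma~\ref{l:gate}, $\cE_e$ preserves every $\cW_\ell$, while $\tU$
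maps $\cW_\ell$ to $\cW_{\ell+1}$. Hence $A^{(n)}_j\in\cW_{r+n}$.

\begin{proposition}\label{p:overflow}
Let $m\ge0$, and let
$Y_j=\sum_{n\le m<n+k}\cU_j^{(k)}A_{j-1}^{(n)}$ be the part of $A_j$ whose degree
first exceeds $m$ in layer $j$. Then
\[
\sum_{j=1}^t\big\|\E\kb{Y_j}\big\|_\op\le C\,t\,e^{-cm^{1/3}} .
\]
\end{proposition}

For a gate on $e$, the map $\T_eM=\E[\cU M\cU^*]$ is an average over a compact
group, hence an orthogonal projection for the Hilbert--Schmidt product. By
Lemma~\ref{l:gate}, it is the sum of the two mutually orthogonal projections
$\T_e^0M=\cE_eM\cE_e$ and $\T_e^1M=\E[\tU M\tU^*]$. Let $\T_j$ be the product of
the $\T_e$ over the $j$-th layer. It is the sum of the mutually orthogonal
projections $\T_j^{(k)}M=\E[\cU_j^{(k)}M\cU_j^{(k)*}]$. The second moments $M_j$ of
$A_j$ and $M_j^{(n)}$ of $A_j^{(n)}$ satisfy
\begin{equation}\label{e:rec}
M_j^{(n)}=\sum_{k\le n}\T_j^{(k)}M_{j-1}^{(n-k)},\qquad
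\sum_nM_j^{(n)}=M_j,\qquad\Tr M_j\le1 .
\end{equation}
We first deduce the proposition from the following coercivity estimate.

\begin{lemma}\label{l:coercive}
Let $j\ge2$ and $L\ge1$ be integers. If $0\le M\le M_{j-1}$ and $\T_{j-1}M=M$, then
\begin{align}
\sum_{k\ge1}\|\T_j^{(k)}M\|_\HS^2
&\le96L\big(\|M\|_\HS^2-\|\T_jM\|_\HS^2\big)+\tfrac32e^{-L/8}\Tr M,\label{e:some}\\
\sum_{k>L}\|\T_j^{(k)}M\|_\HS^2&\le2^{-L}\Tr M .\label{e:many}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:overflow} given Lemma~\ref{l:coercive}]
Let $L=\lceil(m+1)^{1/3}\rceil$ and $\theta=1/(192L^2)$. Set
$\pi_j(n,k)=\|\T_j^{(k)}M_{j-1}^{(n)}\|_\HS^2$ and
\[
\Phi_j=\sum_{n\le m}e^{\theta n}\|M_j^{(n)}\|_\HS^2,\qquad
\Omega_j=\sum_{n\le m<n+k}\pi_j(n,k).
\]
The summands in the recursion~\eqref{e:rec} are orthogonal, so
\[
\Phi_j+e^{\theta m}\Omega_j=\sum_{n\le m}\sum_ke^{\theta\min(n+k,m)}\pi_j(n,k).
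\]
For $j=1$ only $n=0$ and $k\le r$ contribute, and the sum is at most $e^r$. For
$j\ge2$ we use
\[
e^{\theta\min(n+k,m)}\le e^{\theta n}(1+2\theta L\,\mathbf 1_{k\ge1})+e^{\theta m}\mathbf 1_{k>L}
\]
and apply Lemma~\ref{l:coercive} to each $M_{j-1}^{(n)}$. Since
$2\theta L\cdot96L=1$ and the traces add up to at most one, we get
\[
\Phi_j+e^{\theta m}\Omega_j\le\Phi_{j-1}+2e^{\theta m}e^{-L/8}.
\]
Summing over $j$ gives $\sum_{j\le t}\Omega_j\le e^{r-\theta m}+2te^{-L/8}$.
Finally,
\[
\E\kb{Y_j}=\sum_{n\le m<n+k}\T_j^{(k)}M_{j-1}^{(n)}
\]
has Hilbert--Schmidt norm at most $\sqrt{(m+1)\Omega_j}$. By Cauchy--Schwarz, the
sum in the statement is at most $\big(t(m+1)\sum_j\Omega_j\big)^{1/2}$, which gives
the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{l:coercive}}

Let $M'=\T_jM$. Note that $0\le M'\le M_j$ and $\Tr M'=\Tr M$.

\medskip\noindent\textit{Step 1: Layers with many fluctuations.}
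By Lemma~\ref{l:gate}, $M'$ is block diagonal with respect to the projections $\Pi$
obtained by choosing $\cE_e$ or one of the $\Pi_{pp'}$ on each bond of the layer.
The blocks with $k$ factors of the second kind add up to $\T_j^{(k)}M$. Such a $\Pi$
is dominated by the left multiplication with a product of $k$ projections $R_p$ on
disjoint bonds, each of normalised trace at most $1/2$. Since
$\|A_j\|_\infty\le1$,
\[
\Tr\Pi M'\le\E\|\Pi A_j\|_2^2\le2^{-k}.
\]
Hence $\|\Pi M'\Pi\|_\HS^2\le(\Tr\Pi M')^2\le2^{-k}\Tr\Pi M'$, and summing over the
blocks with $k>L$ gives~\eqref{e:many}.

\medskip\noindent\textit{Step 2: Reduction to the off-diagonal part.}
Let $\mathbb D_eM=\Delta_eM\Delta_e$ and
$\mathbb DM=\Delta_\Lambda M\Delta_\Lambda$. The projection $\mathbb D_e$ fixes the
range of $\T_e^0$. The range of $\T_e^1$ is spanned by the $\Pi_{pp'}$ with
$p\ne p'$, which $\mathbb D_e$ annihilates, and by $\Pi_{11}$. The latter has rank
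three and is mapped to a subprojection of rank one. Thus
$\T_e\mathbb D_e\T_e\le\T_e^0+\frac13\T_e^1$. Taking the tensor product over the
layer, we obtain
$\T_j\mathbb D\T_j\le\T_j^{(0)}+\frac13(\T_j-\T_j^{(0)})$, and therefore
\begin{equation}\label{e:offdiag}
\sum_{k\ge1}\|\T_j^{(k)}M\|_\HS^2\le\tfrac32\|M'-\mathbb DM'\|_\HS^2 .
\end{equation}

We expand $M'$ in the orthonormal basis of $\cV$ formed by the normalised matrix
units $|a\rangle\langle b|$, $a,b\in\{0,1\}^\Lambda$. Its entries $M'(w)$ are
indexed by $w=(a,b;a',b')$. We say that $w$ has a \emph{coherence} at $x$ if
$a_x\ne b_x$, and a \emph{discrepancy} at $x$ if $a_x\ne a'_x$. As $M'$ is invariant
under single-site phase gates, we only need to consider $w$ with
$a_x-b_x=a'_x-b'_x$ for all $x$. These are the six local states familiar from
replica computations~\cite{RPK18}. At a coherence we then have
$(a_x,b_x)=(a'_x,b'_x)$, and at any other site $a_x=b_x$ and $a'_x=b'_x$.

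The squared norm on the right of~\eqref{e:offdiag} is the sum of $|M'(w)|^2$ over
the $w$ which have a coherence. Let $x$ be the leftmost one. We call $w$
\emph{good} if it has at least $L/4$ discrepancies in $[x-L,x)$, and \emph{bad}
otherwise.

\medskip\noindent\textit{Step 3: Bad entries.}
For $z\in\{0,1\}^{[x-L,x)}$, let $Q_{x,z}$ be the projection on the span of those
$|a\rangle\langle b|$ for which the leftmost difference between $a$ and $b$ is at
$x$, and $a=z$ on $[x-L,x)$. These projections are mutually orthogonal. Since
$M'\ge0$,
\[
\|Q_{x,z}M'Q_{x,z'}\|_\HS^2\le\Tr(Q_{x,z}M')\,\Tr(Q_{x,z'}M'),
\]
and the last factor is at most $\E\|P_{z'}A_j\|_2^2\le2^{-L}$. By Hoeffding's
inequality, at most $2^Le^{-L/8}$ strings $z'$ differ from a given $z$ in fewer
than $L/4$ places. We conclude that
\begin{equation}\label{e:bad}
\sum_{w\text{ bad}}|M'(w)|^2\le e^{-L/8}\Tr M .
\end{equation}

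\medskip\noindent\textit{Step 4: Good entries.}
We use a path argument, as in~\cite{DS}. For every bond $e$, of either parity, set
\[
G_e=M'-\T_eM',\qquad h_e(w)=|G_e(w)|+|G_e(w^e)|,\qquad
\cH(M')=\sum_e\|G_e\|_\HS^2 .
\]
The swap is a charge-conserving gate, so it leaves $\T_eM'$ invariant. This gives
\[
|M'(w)-M'(w^e)|\le h_e(w).
\]
Suppose now that $w$ has a coherence at one site of $e$ and a discrepancy at the
other. The restrictions of $a,b,a',b'$ to $e$ are then all different. Invariance
under diagonal gates forces $\T_eM'(w)=0$, so that $|M'(w)|\le h_e(w)$.

Let $w$ be good, with a discrepancy at $y\in[x-L,x)$. Let $w_i$ be obtained from $w$
by moving this discrepancy $i$ steps to the right through successive swaps, and
let $e(i)=\{y+i,y+i+1\}$. The two bounds above give
\[
|M'(w)|^2\le\Big(\sum_{i=0}^{x-y-1}h_{e(i)}(w_i)\Big)^2
\le L\sum_{i=0}^{x-y-1}h_{e(i)}(w_i)^2 .
\]
We sum over all good $w$ and over the at least $L/4$ choices of $y$. The triple
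$(i,e(i),w_i)$ determines $(w,y)$, so each pair $(e(i),w_i)$ occurs at most $L$
times. As $\sum_wh_e(w)^2\le4\|G_e\|_\HS^2$, we get
\begin{equation}\label{e:good}
\sum_{w\text{ good}}|M'(w)|^2\le16L\,\cH(M')
\le64L\big(\|M\|_\HS^2-\|M'\|_\HS^2\big),
\end{equation}
where the second inequality is Lemma~\ref{l:detect}. Inserting~\eqref{e:bad}
and~\eqref{e:good} in~\eqref{e:offdiag} proves~\eqref{e:some}. \qed

\section{Convergence of the truncated evolutions}\label{sec:conv}

We start with an identity which is used for all $q$. Suppose that $A_0^<=A$ and
\[
\cU_jA^<_{j-1}=A_j^<+Y_j,\qquad A_j^<\in\cW_\ell .
\]
Every truncation fixes $A_j^<$, so induction on the number of steps gives
\begin{equation}\label{e:duhamel}
A_T-A_T^{\cG}=\sum_{j=1}^T\mathcal R_jY_j,\qquad
\mathcal R_j=\cU_T\cdots\cU_{j+1}-(\cG_T\cU_T)\cdots(\cG_{j+1}\cU_{j+1})\cG_j .
\end{equation}
The map $\mathcal R_j$ has norm at most $2$ and is independent of
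$\cU_1,\dots,\cU_j$.

\subsection{Exponential bounds for $q\ge2$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_j^<$ be the sum of the $A_\gamma$ with $|\gamma|=j$ and
$n(\gamma)\le\ell-r$. It lies in $\cW_\ell$ by Lemma~\ref{l:expansion}(i). Let
$\mathcal S$ be the set of words which end with a one and have
$n(\gamma)=\ell+1-r$. Then $Y_j$ is the sum of the $A_\gamma$ over the words of
$\mathcal S$ of length $j$. No word of $\mathcal S$ is a prefix of another. Hence
\eqref{e:duhamel}, Lemma~\ref{l:expansion}(ii), \eqref{e:test} and
Lemma~\ref{l:observe} give
\[
\E|\langle B,A_T-A_T^{\cG}\rangle|^2
=\sum_{\gamma\in\mathcal S}\E|\langle\mathcal R_{|\gamma|}^*B,A_\gamma\rangle|^2
\le4\|B\|_2^2\sum_{\gamma\in\mathcal S}\bar f_{K_\gamma},
\]
with $K_\gamma$ as in Proposition~\ref{p:major}. We choose $s=2$, so that
$\lambda=(q^2+1)/4$. Averaging~\eqref{e:super} yields
$\bar g_{\gamma0}+\bar g_{\gamma1}\le\bar g_\gamma$, and therefore
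$\sum_{\gamma\in\mathcal S}\bar g_\gamma\le4^r\|A\|_2^2$. Since $|F_\gamma|\ge2$ on
$\mathcal S$,
\[
4\sum_{\gamma\in\mathcal S}\bar f_{K_\gamma}\le4^r\lambda^{r-\ell-1}\|A\|_2^2 ,
\]
which is~\eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:states}]
Let $\widetilde A$ be the sum of the $A_\gamma$ with $|\gamma|=T$ and
$n(\gamma)\le k$. This time we choose $s=q$, so that
$\lambda=(q-1)(1+q^{-2})\ge5/4$. Iterating~\eqref{e:super} gives the pointwise bound
$\sum_{|\gamma|=T}g_\gamma\le(2q)^r\|A\|_2^2$. By Lemmas~\ref{l:expansion}(ii)
and~\ref{l:observe},
\[
\E|\tr\rho(A_T-\widetilde A)|^2
\le\sum_{|\gamma|=T,\ n(\gamma)>k}q^{|F_\gamma|}\tr(\rho f_{K_\gamma})
\le\lambda^{-k-1}(2q)^r\|A\|_2^2 .
\]

It remains to compute $\widetilde A$. After $j$ gates we store, for each $F$ and
each $n\le k$, the sum of the $A_\gamma$ with $|\gamma|=j$, $F_\gamma=F$ and
$n(\gamma)=n$. The rule which defines $A_{\gamma0}$ and $A_{\gamma1}$ is linear and
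depends on $\gamma$ only through $|\gamma|$ and $F_\gamma$, so these sums obey a
closed recursion. By Lemma~\ref{l:expansion}(i), a stored coefficient is specified
by $n$ and by at most $r+k$ sites. Each of these either belongs to $F$ and carries
one of $4q^2$ basis operators, or does not and carries $Z$. There are
$(qN)^{O(r+k)}$ such coefficients, and a gate sends each of them to $O(q^4)$ others.
\end{proof}

\subsection{Upper bounds for qubits}

\begin{proof}[Proof of Theorem~\ref{thm:qubits}]
Take $m=\ell-r$ and $A_j^<=\sum_{n\le m}A_j^{(n)}$, so that $Y_j$ is as in
Proposition~\ref{p:overflow}. If $j<j'$, the $j$-th term of~\eqref{e:duhamel} has
degree larger than $m$ in the gates of the first $j$ layers, while the $j'$-th term
has degree at most $m$ in them. The terms are thus orthogonal when tested against
$B$. The result follows from~\eqref{e:test} and Proposition~\ref{p:overflow}.
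\end{proof}

For Theorem~\ref{thm:volume} we describe the volume in another way. Multiply every
gate on the right by $e^{i\phi P_1}\otimes e^{i\phi'P_1}$, with separate angles for
each gate. This defines a measure preserving action of a torus. A diagonal
insertion has frequency $0$ in the corresponding angle, and an off-diagonal one
has frequencies $\pm1$. Keeping the terms of volume larger than $v$ is therefore the
orthogonal projection, in $L^2$ of the gates, on the Fourier modes with more than
$v$ non-zero frequencies. This orthogonality was observed in~\cite{SWKSK}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:volume}]
Let $A=Z_0$ and $m=\lfloor v/2\rfloor$. The function
$\langle Z_x,A_t^<\rangle$ is a sum of terms which depend on at most $m$ gates each,
so the projection annihilates it. We have
$A_t-A_t^<=\sum_j\cU_t\cdots\cU_{j+1}Y_j$, and arguing as in the previous proof,
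\begin{equation}\label{e:short}
\E|\sC_{>v}(x,t)|^2\le\E|\langle Z_x,A_t-A_t^<\rangle|^2\le Cte^{-cv^{1/3}} .
\end{equation}

For large $t$ we bound instead
$f(x)=\E|\sC(x,t)|^2=\langle Z_x,M_tZ_x\rangle$. Since the layers alternate, we have
$\|M_j\|_\HS^2=\Tr\big(M_1\,(\T_1\T_2\T_1)^{j-1}M_1\big)$. For $t\ge2$ the spectral
theorem gives
\[
\|M_{t-1}\|_\HS^2-\|M_t\|_\HS^2\le\sup_{u\in[0,1]}u^{t-2}(1-u)\le\frac1{t-1}.
\]
The swap invariance of $\T_eM_t$ and Lemma~\ref{l:detect} then yield
\[
\sum_x|f(x+1)-f(x)|^2\le2\cH(M_t)\le\frac8{t-1}.
\]
Moreover $\sum_xf(x)\le1$, so any $n$ consecutive sites include one where
$f\le1/n$. Thus $f(x)\le1/n+\sqrt{8n/(t-1)}$ for all $n$, and
\[
\E|\sC_{>v}(x,t)|^2\le f(x)\le Ct^{-1/3}.
\]
The geometric mean of this bound and~\eqref{e:short}, with weights $3/4$ and $1/4$,
does not depend on $t$.
\end{proof}

\subsection{The lower bound for qubits}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:volume}]
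Let $A=Z_0$, let $L$ be a large integer and $W=2\lceil L\log L\rceil$. Write
$I_n=\{-n+1,\dots,n\}$, $I=I_{L+W+1}$ and $J=I_{L+W/2}$. Let
$\sigma^+=|1\rangle\langle0|$ and $\sigma^-=|0\rangle\langle1|$.

\medskip\noindent\textit{Step 1: Creating a void.}
Let $a,b\in\{0,1\}^I$ be the indicators of $[-L,L]$ and $[-L+1,L+1]$, and let
$X=|a\rangle\langle b|\otimes1_{I^c}$. We claim that, with $t_0=L+2W+2$,
\begin{equation}\label{e:create}
M_{t_0}\ge e^{-CW}\kb X .
\end{equation}
For $O\in\cV_e$, the range of $\T_e\kb O$ is the span of the orbit of $O$ under the
gates. If $O'$ lies in this span, then $\T_e\kb O\ge\kappa\kb{O'}$ for some
$\kappa>0$. By the decomposition in the proof of Lemma~\ref{l:gate}, this allows the
following moves $O\to O'$ and their mirror images:
\[
O\to O,\qquad O_1\otimes O_2\to O_2\otimes O_1,\qquad
Z\otimes1\to\sigma^+\otimes\sigma^-,\qquad
\sigma^\pm\otimes1\to P_c\otimes\sigma^\pm .
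\]
We only use factors in $\{1,Z,P_0,P_1,\sigma^\pm\}$, so $\kappa$ is bounded from
below. Keeping $1\otimes1$, $P_0\otimes P_0$ or $P_1\otimes P_1$ has $\kappa=1$.

In the first layer we create $\sigma^+\otimes\sigma^-$ on $\{0,1\}$. We move these
two factors outwards by one site per layer, leaving behind $P_1$ for $L$ layers and
then $P_0$ for $W$ layers. They wait for one layer and are swapped back inwards for
$W$ layers. On all other bonds we keep the operator unchanged. The result is $X$,
and at most six moves per layer have $\kappa\ne1$. Inequalities between positive
operators are stable under tensor products, so~\eqref{e:create} follows.

\medskip\noindent\textit{Step 2: The isolated cloud.}
Consider the next $L^2$ layers. Let $\alpha_j,\beta_j$ be the unit vectors on $J$
obtained by evolving the restrictions of $a,b$ through $j$ of them, using only the
gates contained in $J$. Write $\|\cdot\|_{\rm F}$ and $\|\cdot\|_1$ for the
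unnormalised Frobenius and trace norms. The mean squared Frobenius norms of the
Fourier components of $\Xi=|\alpha_{L^2}\rangle\langle\beta_{L^2}|$ define a
probability measure. Under it the volume is at most $(4L+2)L^2$, because the row and
the column of every matrix unit involved contain $2L+1$ particles.

We now bound the mean volume from below. Let $e=\{x,y\}\subset J$ be a bond of the
$j$-th of these layers. By unitarity of the later gates, the probability of an
off-diagonal insertion on $e$ after this layer is
$\E\|(1-\Delta_e)|\alpha_j\rangle\langle\beta_j|\|_{\rm F}^2$. The operator
$O=R_1|\alpha_{j-1}\rangle\langle\beta_{j-1}|$ has rank one, so
\[
\|\cE_eO\|_{\rm F}^2=\tfrac12\|\tr_eO\|_{\rm F}^2\le\tfrac12\|O\|_1^2=\tfrac12\|O\|_{\rm F}^2 .
\]
At least half of the squared norm of $O$ thus lies in the spaces $\cV_{1p'}$.
By~\eqref{e:schur}, on average at least two thirds of that part is off-diagonal
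after the gate. The probability is therefore at least
\[
\tfrac13\E\|R_1\alpha_{j-1}\|^2=\tfrac13\mathbf P\big(\eta_x(j-1)\ne\eta_y(j-1)\big),
\]
where $\eta$ is the stirring process of Lemma~\ref{l:stir} on $J$, started from $a$.

Let $e\subset I_L$ and $j\ge L^2/2$. By Lemma~\ref{l:stir}(i), the means of
$\eta_x(j-1)$ and $\eta_y(j-1)$ are bounded away from $0$ and $1$. By
Lemma~\ref{l:stir}(ii), the last probability is then at least $c$. Hence the mean
volume is at least $cL^3$. Together with the deterministic upper bound, this shows
that there are $c_1,c_2>0$ with
\begin{equation}\label{e:cloud}
\E\|\sP\Xi\|_{\rm F}^2\ge c_2 ,
\end{equation}
where $\sP$ is the projection on the modes of volume larger than $c_1L^3$ in these
$L^2$ layers.

\medskip\noindent\textit{Step 3: Restoring the exterior.}
As in~\cite{Huang}, we use that a circuit can be cut inside a void at little cost.
Up to a positive factor, $X$ equals $|\alpha_0\rangle\langle\beta_0|\otimes\nu_0$.
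Here $\nu_0$ is the diagonal state on $J^c$ which is empty on $I\setminus J$ and
uniform outside $I$. Evolve this product through the $L^2$ layers, replacing each
gate not contained in $J$ by its mean, and let $\Xi'$ be the partial trace of the
result over $J^c$.

If the gates on the two bonds leaving $J$ were omitted, the evolution would be
$|\alpha_j\rangle\langle\beta_j|\otimes\nu_j$, where $\nu_j$ is the law of the
stirring process on $J^c$. Let $e=\{x,y\}$ be such a bond, with $x\in J$. The map
$\cE_e$ contracts the trace norm and fixes $P_0\otimes P_0$, so it changes this
operator by at most
\[
2\big(\|P_1^x\alpha_j\|+\|P_1^x\beta_j\|+\tr(\nu_jP_1^y)\big)
\]
in trace norm. All initially occupied sites are at distance at least $W/2-1$ from
$e$. By Lemma~\ref{l:stir}(i), the last quantity therefore has $L^2$-norm at most
$Ce^{-c\log^2L}$. All the maps involved contract the trace norm, so these errors add
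up, and
\[
\big(\E\|\Xi'-\Xi\|_{\rm F}^2\big)^{1/2}\le CL^2e^{-c\log^2L}.
\]
For large $L$, \eqref{e:cloud} then gives $\E\|\sP\Xi'\|_{\rm F}^2\ge c_2/2$.

Let $X'$ be the true evolution of $X$ through the $L^2$ layers, and let $\Pi_J$ be
the orthogonal projection on the operators supported in $J$. The conditional
expectation of $\Pi_JX'$ given the gates in $J$ is $2^{|J|-|I|}\Xi'$. It commutes
with $\sP$, so Jensen's inequality gives
\begin{equation}\label{e:mass}
\E\|\Pi_J\sP X'\|_2^2\ge e^{-CW}.
\end{equation}

\medskip\noindent\textit{Step 4: Returning to a local operator.}
Let $t_1=t_0+L^2+1$ and let $M'$ be the second moment of $\sP A_{t_1}$. Then
$M'\le M_{t_1}$ by orthogonality. Also $\T_{t_1}M'=M'$, because $\sP$ does not
involve the last layer. Let $J'$ be the union of the bonds of this layer which meet
$J$. The map $M'$ is a linear, order preserving function of $M_{t_0}$,
so~\eqref{e:create} and~\eqref{e:mass} give $\Tr(\Pi_{J'}M')\ge e^{-CW}$. As
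$\Pi_{J'}$ has rank $4^{|J'|}$, Cauchy--Schwarz yields $\Tr(M'^2)\ge e^{-CW}$, with a
larger $C$.

Take $t=2t_1-1$. The operator $\cU_{t_1+1}^*\cdots\cU_t^*Z_0$ is independent of the
first $t_1$ layers and has the law of $A_{t_1-1}$. Consequently
\[
\E|\sP\,\sC(0,t)|^2=\Tr(M_{t_1-1}M')=\Tr(M_{t_1}M')\ge\Tr(M'^2)\ge e^{-CL\log L}.
\]
If $c_1L^3\ge v$, the left hand side is at most $\E|\sC_{>v}(0,t)|^2$. We conclude by
choosing $L$ of order $v^{1/3}$.
\end{proof}

\appendix
\section{Some technical results}\label{app}

The first lemma is a form of the detectability lemma, with the proof
of~\cite{AAV}.

\begin{lemma}\label{l:detect}
In the setting of Section~\ref{sec:q1}, let $\T_{j-1}M=M$ and $M'=\T_jM$. Then
\[
\cH(M')=\sum_e\|M'-\T_eM'\|_\HS^2\le4\big(\|M\|_\HS^2-\|M'\|_\HS^2\big).
\]
\end{lemma}

\begin{proof}
Only the bonds $e$ of layer $j-1$ contribute. Apply the projections of layer $j$ to
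$M$ one at a time, and let $\delta_i$ be the norm of the change caused by the $i$-th.
By Pythagoras, $\sum_i\delta_i^2=\|M\|_\HS^2-\|M'\|_\HS^2$. The component in the
kernel of $\T_e$ is initially zero. Its norm does not increase under a projection
which commutes with $\T_e$, and it increases by at most $\delta_i$ under each of the
two others. Hence $\|M'-\T_eM'\|_\HS^2\le2(\delta_i^2+\delta_{i'}^2)$, where $i,i'$
label the bonds which meet $e$. Each label occurs for two bonds $e$.
\end{proof}

\begin{lemma}\label{l:stir}
Consider the stirring process $\eta(j)$ on an interval: in each layer, the values on
every bond of the layer contained in the interval are exchanged independently with
probability $1/2$.
\begin{enumerate}
\item[(i)] We have $\eta_x(j)=\eta_\xi(0)$, where $\xi$ is independent of $\eta(0)$
and $\mathbf P(|\xi-x|\ge u)\le Ce^{-cu^2/j}$. If $j\to\infty$ and the distance from
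$x$ to the ends of the interval is much larger than $\sqrt j$, then
$(\xi-x)/\sqrt j$ converges in law to a standard Gaussian.
\item[(ii)] If $\eta(0)$ is deterministic, then
$\mathrm{Cov}(\eta_x(j),\eta_y(j))\le0$ for $x\ne y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow the site $x$ backwards through the exchanges. On $\Z$, the midpoints of the
bonds visited form a simple random walk. On an interval, the trajectory has the law
of its image under folding at the two bonds leaving the interval, and folding does
not increase distances. Thus (i) follows from Hoeffding's inequality and the central
limit theorem.

For (ii), consider a random exchange on $\{x,y\}$. It replaces the covariances of
$\eta_x$ and $\eta_y$ with a third site by their average. It preserves
$\E[\eta_x\eta_y]$ and does not decrease $\E\eta_x\,\E\eta_y$. The claim follows by
induction.
\end{proof}

\begin{thebibliography}{99}

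\bibitem{AGLLV} D.~Aharonov, X.~Gao, Z.~Landau, Y.~Liu and U.~Vazirani.
A polynomial-time classical algorithm for noisy random circuit sampling.
\emph{Proceedings of STOC} (2023).

\bibitem{ASR} A.~Angrisani, A.~Schmidhuber, M.~S.~Rudolph, M.~Cerezo, Z.~Holmes and
H.-Y.~Huang. Classically estimating observables of noiseless quantum circuits.
arXiv:2409.01706.

\bibitem{AAV} A.~Anshu, I.~Arad and T.~Vidick. Simple proof of the detectability
lemma and spectral gap amplification. \emph{Phys. Rev. B} \textbf{93} (2016), 205142.

\bibitem{CGT} G.~Cannizzaro, M.~Gubinelli and F.~Toninelli. Gaussian fluctuations for
the stochastic Burgers equation in dimension $d\ge2$. arXiv:2304.05730.

\bibitem{DHB} A.~M.~Dalzell, N.~Hunter-Jones and F.~G.~S.~L.~Brand\~ao. Random quantum
circuits anticoncentrate in log depth. \emph{PRX Quantum} \textbf{3} (2022), 010333.

\bibitem{DS} P.~Diaconis and L.~Saloff-Coste. Comparison theorems for reversible
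Markov chains. \emph{Ann. Appl. Probab.} \textbf{3} (1993), 696--730.

\bibitem{Huang} Y.~Huang. Dynamics of R\'enyi entanglement entropy in diffusive qudit
systems. \emph{IOP SciNotes} \textbf{1} (2020), 035205.

\bibitem{KPR} C.~von Keyserlingk, F.~Pollmann and T.~Rakovszky. Operator backflow and
the classical simulation of quantum transport. \emph{Phys. Rev. B} \textbf{105}
(2022), 245101. arXiv:2111.09904.

\bibitem{KVH} V.~Khemani, A.~Vishwanath and D.~A.~Huse. Operator spreading and the
emergence of dissipative hydrodynamics under unitary evolution with conservation
laws. \emph{Phys. Rev. X} \textbf{8} (2018), 031057.

\bibitem{LY} C.~Landim and H.-T.~Yau. Fluctuation--dissipation equation of asymmetric
simple exclusion processes. \emph{Probab. Theory Related Fields} \textbf{108} (1997),
321--356.

\bibitem{MJG} E.~McCulloch, J.~A.~Jacoby and S.~Gopalakrishnan. Long-lived local
quantum coherences from hydrodynamic large deviations. arXiv:2604.27074.

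\bibitem{NVH} A.~Nahum, S.~Vijay and J.~Haah. Operator spreading in random unitary
circuits. \emph{Phys. Rev. X} \textbf{8} (2018), 021014.

\bibitem{DAOE} T.~Rakovszky, C.~von Keyserlingk and F.~Pollmann. Dissipation-assisted
operator evolution method for capturing hydrodynamic transport. \emph{Phys. Rev. B}
\textbf{105} (2022), 075131.

\bibitem{RPK18} T.~Rakovszky, F.~Pollmann and C.~von Keyserlingk. Diffusive
hydrodynamics of out-of-time-ordered correlators with charge conservation.
\emph{Phys. Rev. X} \textbf{8} (2018), 031058.

\bibitem{RPK19} T.~Rakovszky, F.~Pollmann and C.~von Keyserlingk. Sub-ballistic growth
of R\'enyi entropies due to diffusion. \emph{Phys. Rev. Lett.} \textbf{122} (2019),
250602.

\bibitem{PP} M.~S.~Rudolph, T.~Jones, Y.~Teng, A.~Angrisani and Z.~Holmes. Pauli
propagation: a computational framework for simulating quantum systems.
arXiv:2505.21606.

\bibitem{SYGY} T.~Schuster, C.~Yin, X.~Gao and N.~Y.~Yao. A polynomial-time classical
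algorithm for noisy quantum circuits. \emph{Phys. Rev. X} \textbf{15} (2025), 041018.

\bibitem{SWKSK} P.~Suchsland, B.~Ware, V.~D.~Kurilovich, V.~Smelyanskiy and
K.~Kechedzhi. Local interference algorithms for observables in large random circuits.
arXiv:2611.23207.

\end{thebibliography}
\end{document}
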